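\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\plu}{\operatorname{plu}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\outd}{\operatorname{out}}
\newcommand{\card}[1]{\|#1\|}

\title{Simultaneous Plurality Veto Robustly Resists\\
Every Standard Type of Electoral Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An election system resists a type of control if it is NP-hard to decide whether the chair can obtain a desired outcome by that kind of addition, deletion, or partition of voters or candidates. Hemaspaandra, Hemaspaandra, and Rothe built an artificial system that resists every standard type, and asked whether a natural system does. Their notion of resistance also leaves open whether the hardness survives small changes to the ballots.

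We prove that Simultaneous Plurality Veto, a monotone, polynomial-time system due to Kizilkaya and Kempe, resists all twenty-two standard types \emph{robustly}. For a fixed $\delta>0$, it is NP-hard to distinguish instances where control succeeds however a $\delta$ fraction of the ballots is rewritten from instances where it fails however such a fraction is rewritten. In contrast, under standard complexity assumptions, this property fails for every Condorcet-consistent system, for instant-runoff voting, and for every system whose clear winners can be recognized from a small poll.
\end{abstract}

\section{Introduction}

Whoever organizes an election, among people or among software agents, usually decides more than how the ballots are counted. The organizer, called the chair, may admit or exclude candidates, register or turn away voters, and divide the contest into rounds or districts. Each of these decisions can change the winner. Bartholdi, Tovey, and Trick~\cite{BTT} suggested choosing election systems for which finding a favorable decision is computationally intractable. Their list of attacks, extended in~\cite{HHR07,FHHR}, now has twenty-two standard types.

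Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR09} showed that one system with a polynomial-time winner problem can resist all of these types. (They treat twenty and note the extension to twenty-two.) Their system chooses among several constituents according to the candidates' names, and it was not meant for use. They asked whether some previously studied system has all the resistances. The best published counts that we know for such systems are twenty of the twenty-two, attained by fallback voting~\cite{EFRS} and normalized range voting~\cite{Men}.

Even a full set of resistances may say little about protection. Reductions for control typically produce elections that turn on one or two ballots. They do not exclude an efficient chair who comes close to the goal and then forges a few ballots. Nor do they show that the hardness survives a little noise in the votes. So we ask the following question.
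\begin{quote}
Is there a natural election system for which every standard type of control remains hard when a constant fraction of the ballots can be changed?
\end{quote}

We show that there is. Simultaneous Plurality Veto (SPV) was introduced by Kizilkaya and Kempe~\cite{KK23} for reasons unrelated to control. They proved that it is anonymous, neutral, monotone, and resolvable, that it satisfies the majority criterion, and that it has the optimal metric distortion~3. Theorem~\ref{t:main} states that, for each of the twenty-two types, it is NP-hard to tell whether control under SPV succeeds with $\delta n$ ballots to spare or fails by more than $\delta n$ ballots. Here $n$ is the number of ballots and $\delta>0$ is an absolute constant. In particular, SPV answers the question of~\cite{HHR09}.

The robust requirement is much more selective than ordinary resistance. The paper~\cite{HHR09} was written to refute a conceivable impossibility theorem, namely that no efficient system resists every type. For robust resistance, we prove that impossibility for large classes of systems (Table~\ref{tab}).

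Our hardness proofs rest on a quantity that we call a candidate's surplus. When nonzero, its sign determines whether the candidate wins, and adding or deleting a ballot changes it by at most one. We construct elections in which the winner's surplus is, up to a small error, a constant minus the size of a cut in a graph. The PCP theorem then supplies the gap.

Several earlier lines of work are close to ours. Bui et al.~\cite{Bui} study approximation of the size of a control action for plurality, Condorcet, and approval voting, with the ballots held fixed. Hillebrand et al.~\cite{HMSV} show that the margin of victory under instant runoff is NP-hard to approximate within $n^{1-\zeta}$ for each $\zeta>0$. That result concerns bribery and a sublinear gap. Baumeister, Hogrebe, and Rothe~\cite{BHR} proposed studying election problems under noise, and Xia and Zheng~\cite{XZ} proved such hardness for Kemeny and Slater rankings. Bhattacharyya and Dey~\cite{BD} study the prediction of clear winners from samples, which is close to our notion of pollability.

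Section~\ref{s:defs} gives the definitions and discusses their scope. Section~\ref{s:results} develops the surplus, proves robust resistance to candidate control and to voter control, and then gives the impossibility results. One proof is deferred to Appendix~\ref{a:defer}.

\section{Elections, Control, and Robust Resistance: Definitions and Discussion}
\label{s:defs}

\subsection{Elections}

An election $(C,V)$ consists of a finite candidate set $C$ and a list $V$ of ballots, each a strict linear order on $C$. We identify voters with positions in the list. For $S\subseteq C$, the subelection $(S,V)$ uses the ballots restricted to $S$. We write $\plu(c)$ for the number of ballots that rank $c$ first in the election under discussion. An election system maps each election to a set of winners.

A \emph{Condorcet winner} is a candidate whom a strict majority prefers to each rival. A system is \emph{Condorcet-consistent} if such a candidate is always its unique winner. \emph{Instant-runoff voting} repeatedly removes a candidate with the fewest first places among those remaining, until one is left. Our result about it holds however ties are broken.

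\subsection{Simultaneous Plurality Veto: Definition and Discussion}

\begin{definition}[\cite{KK23}]
Each candidate $c$ starts with weight $\plu(c)$. At each time $t\in[0,1)$, each voter consumes, at rate~1, the weight of her lowest-ranked candidate among those of positive weight. Every candidate she ranks below that one is eliminated. The SPV winners are the candidates not eliminated at any time $t<1$.
\end{definition}

A candidate of weight zero is \emph{exhausted}. For example, take two ballots $a>b>c$, two ballots $c>b>a$, and one ballot $b>a>c$. Then $c$ is exhausted at time $2/3$, $a$ is exhausted at time $8/9$, and $b$ wins.

With $n\geq1$ voters, the total weight at time $t$ is $n(1-t)$. So some candidate has positive weight throughout $[0,1)$, and there is always a winner. The count has at most $\card C$ phases, each ending when a candidate is exhausted. Each phase multiplies the common denominator of the weights by at most $n$. Hence the winners can be computed exactly in polynomial time.

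\subsection{Types of Constructive and Destructive Control}

We follow~\cite{BTT,HHR07,FHHR}. Every instance names a distinguished candidate $c$. An action \emph{succeeds} in constructive control if $c$ is then the unique winner, and in destructive control if $c$ is then not the unique winner. The actions are as follows.

\begin{description}
\item[Adding candidates.] The ballots rank a set of qualified candidates, including $c$, and a set of spoilers. The chair admits some spoilers. In the limited version at most $k$ may be admitted, and in the unlimited version any number.
\item[Deleting candidates.] The chair removes at most $k$ candidates other than $c$.
\item[Partition of candidates.] The chair splits $C$ into $C_1$ and $C_2$. The survivors of $(C_1,V)$ meet all of $C_2$ in a final round.
\item[Run-off partition of candidates.] The chair splits $C$ into $C_1$ and $C_2$. The survivors of $(C_1,V)$ and $(C_2,V)$ meet in a final round.
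\item[Adding voters.] There are registered and unregistered voters. The chair registers at most $k$ of the latter.
\item[Deleting voters.] The chair removes at most $k$ voters.
\item[Partition of voters.] The chair splits $V$ into $V_1$ and $V_2$. The survivors of $(C,V_1)$ and $(C,V_2)$ meet in a final round.
\end{description}

The limit $k$ is part of the input, and every final round uses all of $V$. Each partition action has two versions. In model TP all winners of a subelection survive, and in model TE only a unique winner does. This gives eleven actions, and thus twenty-two types.

\subsection{Susceptibility, Resistance, and Robust Resistance}

A system is \emph{susceptible} to a type if, in some instance, the chair's goal fails without control and holds after some action. It is \emph{resistant} if it is susceptible and deciding whether a successful action exists is NP-hard.

Fix $0<\delta\leq1$. Consider an instance with $n\geq1$ ballots, counting unregistered ones. A \emph{perturbation} of it replaces at most $\lceil\delta n\rceil$ ballots by arbitrary rankings and changes nothing else. Actions refer to voters by position, so an action applies to every perturbation. The \emph{$\delta$-gap problem} for a type is the following promise problem.

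\begin{description}
\item[Given:] An instance of the control type.
\item[Yes:] Some action succeeds on every perturbation.
\item[No:] No action succeeds on any perturbation.
\end{description}

\begin{definition}
A system is \emph{robustly resistant} to a type if it is susceptible to that type and, for some $\delta>0$, the $\delta$-gap problem is NP-hard. That is, a polynomial-time function maps satisfiable formulas to yes-instances and unsatisfiable formulas to no-instances.
\end{definition}

An instance is one of its own perturbations, so robust resistance implies resistance.

\subsection{Discussion of the Scope of the Results}

First, our constant $\delta$ is very small, and we have not optimized it. The result is that the tolerance is a fixed fraction of the electorate, independent of the numbers of voters and candidates.

Second, robust resistance is a worst-case notion. It shows that hardness persists throughout large neighborhoods of the hard instances. It does not show that control is hard on uniformly random elections.

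Third, the number of candidates in our instances grows. This is unavoidable. With a fixed number of candidates, an anonymous system offers the chair only polynomially many essentially different actions.

\section{Robust Resistance: Surplus, Candidate Control, Voter Control, and Impossibility}
\label{s:results}

\begin{theorem}\label{t:main}
SPV is robustly resistant to all twenty-two standard types of control.
\end{theorem}

The theorem is the union of Theorems~\ref{t:cand}, \ref{t:avdv}, and~\ref{t:pv}, which all use the same $\delta$. Table~\ref{tab} summarizes the results of this section.

\begin{table}[t]
\centering\small
\begin{tabular}{||l|l|l|c||}
\hline\hline
System & Control types & Gap problem & Theorem\\
\hline\hline
SPV & all 14 candidate types & NP-hard & \ref{t:cand}\\
SPV & all 8 voter types & NP-hard & \ref{t:avdv}, \ref{t:pv}\\
\hline
Condorcet-consistent & 4 destructive candidate partitions & in P & \ref{t:easy}\\
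Instant runoff & 4 destructive candidate partitions & in P & \ref{t:easy}\\
Pollable & 4 voter additions and deletions & quasipolynomial & \ref{t:poll}\\
\hline\hline
\end{tabular}
\caption{The hardness results hold for some $\delta>0$. The algorithms work for every fixed $\delta>0$.}
\label{tab}
\end{table}

\subsection{Surplus}

\begin{definition}
The \emph{$c$-run} of an election is the count in which $c$ is treated as inexhaustible. At each time, each voter \emph{points to} her lowest-ranked candidate among $c$ and the other candidates of positive weight. If that candidate is not $c$, she consumes its weight at rate~1. Let $a(c)$ be the total time in $[0,1)$ spent pointing to $c$ by voters who do not rank $c$ first. The \emph{surplus} of $c$ is
\[
\sigma(c)=\plu(c)-a(c).
\]
\end{definition}

\begin{lemma}\label{l:sign}
If $\sigma(c)>0$, then $c$ is the unique SPV winner. If $\sigma(c)<0$, then $c$ is not an SPV winner.
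\end{lemma}

\begin{proof}
Let there be $n$ voters. In the $c$-run, let $b$ be the total time spent pointing to $c$ by voters who rank $c$ first, and let $\rho$ be the weight left on the other candidates at time~1. Accounting for all the voters' time gives $n=a(c)+b+(n-\plu(c)-\rho)$. Thus $\sigma(c)=b-\rho$.

Suppose $\sigma(c)>0$. Then $b>0$, so some voter who ranks $c$ first points to $c$. Hence all other candidates are exhausted from some time $t_0<1$ on. Let $r(t)$ be $\plu(c)$ minus the total time that all voters have pointed to $c$ up to time $t$. This function is nonincreasing, and $r(t)=n(1-t)$ for $t\geq t_0$. So it is positive on $[0,1)$, and the $c$-run is the actual count. Candidate $c$ is never exhausted, and a voter who ranks $c$ first eliminates everyone else.

Suppose instead that $c$ is a winner. Then in the actual count no voter ever consumes a candidate she ranks above $c$. So the actual count is the $c$-run. All weight is gone at time~1, so $\rho=0$ and $\sigma(c)\geq0$.
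\end{proof}

The next lemma is the source of robustness. Its proof follows the familiar principle that a monotone, mass-conserving process does not increase $\ell_1$ distances~\cite{CT}.

\begin{lemma}\label{l:lip}
Deleting $i$ ballots and adding $j$ ballots changes each candidate's surplus by at most $i+j$.
\end{lemma}

\begin{proof}
Fix $c$. In the old $c$-run, let $r_x(t)$ be the weight of $x\neq c$, and let $a(t)$ be the part of $a(c)$ accumulated by time $t$. Use primes for the new election, and put
\[
\Psi(t)=a'(t)-a(t)+\sum_{x\neq c}\max\{0,\,r_x(t)-r'_x(t)\}.
\]
All these functions are continuous and piecewise linear. Split $[0,1]$ into finitely many intervals inside which every voter's pointer is fixed in both runs, and so is the set $D=\{x\neq c\mid r_x>r'_x\}$.

On such an interval the slope of $\Psi$ is a sum over voters. Call $x$ \emph{charged} for a voter if $x\in D$, or if $x=c$ and she does not rank $c$ first. She contributes $-1$ if she points to a charged candidate in the old run, and $+1$ if she does so in the new run.

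Consider a voter present in both elections who points to $x$ in the old run and to $x'$ in the new one. If $x=x'$, her contributions cancel. If she ranks $x$ below $x'$, then $x\neq c$ and $r'_x=0<r_x$, so $x$ is charged. If she ranks $x'$ below $x$, then $x'\neq c$ and $r_{x'}=0<r'_{x'}$, so $x'$ is not charged. In each case her total is at most~0. A deleted voter contributes at most~0, and an added voter at most~1. Therefore
\[
a'(1)-a(1)\leq\Psi(1)\leq\Psi(0)+j.
\]

Let $i_0$ of the deleted ballots rank $c$ first. Then $\Psi(0)\leq i-i_0$ and $\plu'(c)\geq\plu(c)-i_0$. Hence $\sigma'(c)\geq\sigma(c)-i-j$. Exchanging the two elections gives the other inequality.
\end{proof}

We also need two immediate bounds. The second is the blocking condition of the veto core~\cite{Mou,KK23}, expressed in terms of surplus.

\begin{lemma}\label{l:bounds}
In an election with $n$ voters, the following hold.
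\begin{enumerate}
\item $\sigma(c)\geq\plu(c)-(n-\plu(c))$.
\item Let $T$ be a set of voters, none of whom ranks $c$ first. Let $B\subseteq C-\{c\}$ contain every candidate that some member of $T$ ranks below $c$. Then $\sigma(c)\leq\plu(c)+\sum_{x\in B}\plu(x)-\card T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, each voter points to $c$ for at most one unit of time. For part~2, members of $T$ point only to $B\cup\{c\}$, and their total time on $B$ is at most its initial weight.
\end{proof}

\subsection{The Source Problem}

For a loopless multigraph $G$ with vertex set $X$ and for $A\subseteq X$, let $\cut(A)$ be the number of edges with exactly one end in $A$. We use the following consequence of the PCP theorem.

\begin{theorem}[\cite{PY,ALMSS}; see also \cite{Has}]
There is a constant $\varepsilon>0$ for which it is NP-hard, given $G$ and a positive integer $K$, to distinguish the case that some $A$ has $\cut(A)\geq K$ from the case that every $A$ has $\cut(A)\leq(1-\varepsilon)K$.
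\end{theorem}

Let $G$ have $e$ edges. We may assume $e/2\leq K\leq e$, since otherwise the answer is immediate. We may also assume that $1/\varepsilon$ is an integer. Replace each edge by $72/\varepsilon$ parallel copies and scale $K$ and $e$ accordingly. Then $K$ is even and $h=\varepsilon K/24$ is an integer with $h\geq3$. We say that $G$ is
\begin{itemize}
\item \emph{good} if some $A$ has $\cut(A)\geq K$, and
\item \emph{bad} if every $A$ has $\cut(A)\leq K-24h$.
\end{itemize}
Set
\[
N=\lceil72e^2/h\rceil,\qquad M=8N,\qquad \delta=10^{-8}\varepsilon^2.
\]
Note that $24h\leq K\leq e$, and so $N\geq72e$.

Every instance below has $n\leq10M$ ballots. Since $e\leq2K=48h/\varepsilon$, we have $n\leq5840e^2/h<1.4\cdot10^7h/\varepsilon^2$. In particular, the instances have polynomial size, and
\[
\lceil\delta n\rceil<0.14h+1<h/2.
\]
By Lemma~\ref{l:lip}, a perturbation therefore changes every surplus in every subelection by less than $h$.

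Call a candidate \emph{doomed} in an election if its surplus is at most $-h$. Call it \emph{secure} if its surplus is at least $h$, or if there is a voter and all other candidates are doomed. By Lemma~\ref{l:sign} and the existence of winners, we have the following.
\begin{quote}
After any perturbation, a secure candidate is the unique winner and a doomed candidate is not a winner.
\end{quote}
So the reductions need only analyze unperturbed ballots.

Each reduction has two special candidates: $p$, distinguished in the constructive case, and $w$, distinguished in the destructive case. If $G$ is good, one action will make $p$ the unique winner under every perturbation. If $G$ is bad, $w$ will be the unique winner after every action and perturbation. (For one type, a copy of $w$ plays this role.) Without control, $w$ will win whether $G$ is good or bad, so any good $G$ also witnesses susceptibility.

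In a ballot, a set of candidates stands for its members in a fixed order, and ``$\cdots$'' stands for the candidates not yet listed.

\subsection{Candidate Control}

\begin{theorem}\label{t:cand}
SPV is robustly resistant to all fourteen types of candidate control.
\end{theorem}

\begin{proof}
Let $C=X\cup\{p,w\}$. The list $V$ contains two \emph{blocs}: $M$ ballots $w>p>X$ and $M$ ballots $p>w>X$. It also contains the following \emph{extra} ballots:
\begin{enumerate}
\item $K/2-6h$ ballots $w>p>X$;
\item for each edge $\{u,v\}$, two ballots $u>v>w>p>\cdots$, one ballot $u>p>w>\cdots$, and one ballot $v>p>w>\cdots$.
\end{enumerate}
There are $g\leq5e$ extra ballots.

\begin{claim}\label{c:cut}
For $A\subseteq X$, let $\Delta(A)=(K-12h-\cut(A))/2$. In the subelection on $A\cup\{p,w\}$, we have $\sigma(w)\geq\Delta(A)-h$ and $\sigma(p)\geq-\Delta(A)-h$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:cut}]
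Among the extra ballots, let $f_w$ and $f_p$ rank $w$ and $p$ first in this subelection. Let $g_w$ of them prefer $w$ to $p$, and let $g_p=g-g_w$. The initial weight of $A$ is $s=g-f_w-f_p$. We bound the time spent on $w$ in the $w$-run.

The set $A$ is not exhausted before time $s/(2M+g)$. So the bloc that ranks $p$ first spends at most
\[
M-\frac{Ms}{2M+g}\leq M-\frac s2+\frac{g^2}{4M}
\]
on $w$. That bloc never points to $p$. Hence $p$, whose weight is at least $M$, is not exhausted before time $M/(M+g)\geq1-g/M$. So the extra voters who prefer $w$ to $p$ spend at most $g^2/M$ on $w$. The other extra voters spend at most $g_p$. As $\plu(w)=M+f_w$, we get
\[
\sigma(w)\geq f_w+\frac s2-g_p-\frac{5g^2}{4M}
\geq\frac{(f_w-f_p)+(g_w-g_p)}2-h.
\]
This argument is symmetric in $p$ and $w$, so the same bound holds with the two exchanged.

The four ballots of an edge contribute $0$ to $g_w-g_p$. They contribute $-1$ to $f_w-f_p$ if the edge has exactly one end in $A$, and $0$ otherwise. Thus $(f_w-f_p)+(g_w-g_p)=K-12h-\cut(A)$.
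\end{proof}

In a subelection containing exactly one of $p$ and $w$, that candidate has surplus at least $2M-g\geq h$ by Lemma~\ref{l:bounds}. Together with Claim~\ref{c:cut}, this gives three facts.
\begin{enumerate}
\item[(a)] If $G$ is bad, $w$ is secure in every subelection that contains $w$.
\item[(b)] If $\cut(A)\geq K$, then $p$ is secure on $A\cup\{p,w\}$. Also, $p$ is secure in every subelection that contains $p$ but not $w$.
\item[(c)] For every $G$, $w$ is secure on $\{p,w\}$ and on $C$, since $\cut(\emptyset)=\cut(X)=0$.
\end{enumerate}
Fact~(c) shows that $w$ wins without control. When $G$ is good, fix $A$ with $\cut(A)\geq K$.

\emph{Adding candidates.} Let $p$ and $w$ be qualified, let $X$ be the spoilers, and let the limit, if any, be $\card X$. If $G$ is good, the chair adds $A$. If $G$ is bad, (a) applies.

\emph{Partition and run-off partition of candidates.} If $G$ is good, take $C_1=A\cup\{p,w\}$ and $C_2=X-A$. By~(b), $p$ alone survives from $C_1$ and then wins the final round, whoever comes from $C_2$. If $G$ is bad, then by~(a) $w$ is the unique winner of every round it enters. Both arguments hold in models TE and TP.

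\emph{Deleting candidates.} Let the limit be $\card X$. If $G$ is good, the chair deletes $X-A$. In the destructive case $w$ may not be deleted, so (a) handles a bad $G$. In the constructive case, replace $w$ on every ballot by consecutive copies $w_0>w_1>\cdots>w_{\card X}$. At least one copy remains after any action. Nobody ranks a remaining copy first unless it is the highest one, so the lower copies have no weight. They therefore do not affect the surplus of $p$ or of the highest copy, and (a), (b), and~(c) hold with that copy in place of $w$.
\end{proof}

\subsection{Voter Control}

The candidates are now $C=X\cup\{p,w,y,z\}$. Each edge $\{u,v\}$ of $G$ gives two arcs, $(u,v)$ and $(v,u)$, and each arc has one ballot. We use these kinds of ballots:
\[
\begin{array}{ll}
\mathsf L: & w>p>X>z>y,\\
\mathsf P: & p>w>X>z>y,\\
\mathsf Y: & y>p>z>X>w,\\
\mathsf Z: & z>p>X>w>y,\\
\mathsf Z': & z>X>w>p>y,\\
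\text{arc }(u,v): & u>p>y>z>X-\{u,v\}>w>v.
\end{array}
\]
The idea is that the voter for $(u,v)$ gives weight to $u$ and consumes $v$ before she reaches $w$. So $w$ suffers when some vertices have more entering arcs than leaving arcs. The voters who rank $w$ first spend nearly all their time on $y$ and $z$, which keeps them from disturbing this process.

For a set $R$ of arcs, let $\ind(x)$ and $\outd(x)$ count the arcs of $R$ that enter and leave $x$. Put
\begin{align*}
F(R)&=\sum_{x\in X}\max\{0,\ind(x)-\outd(x)\}\\
&=\max_{A\subseteq X}\bigl(\card{\{\text{arcs of $R$ entering $A$}\}}-\card{\{\text{arcs of $R$ leaving $A$}\}}\bigr).
\end{align*}
Among all $2e$ arcs, exactly $\cut(A)$ enter $A$ and exactly $\cut(A)$ leave it. Hence
\begin{equation}\label{e:F}
F(R)\leq\max_A\cut(A)\qquad\text{and}\qquad F(R)\leq2e-\card R.
\end{equation}

Call a list of ballots \emph{standard} if it consists of $\ell\geq N$ ballots $\mathsf L$, $\pi\leq4e$ ballots $\mathsf P$, $\alpha$ ballots $\mathsf Y$, $\beta$ ballots that are all $\mathsf Z$ or all $\mathsf Z'$, and the ballots of an arc set $R$. For such a list define
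\[
q=\beta\min\Bigl\{1,\frac{\alpha}{\ell+\pi+\beta}\Bigr\},\qquad
\Phi=\ell-\alpha-\beta+q.
\]
The function $\Phi$ is nonincreasing in each of $\pi$, $\alpha$, and $\beta$. To see this, let $s=\ell+\pi+\beta$. If $\alpha\geq s$, then $\Phi=\ell-\alpha$. If $\alpha<s$, the three partial derivatives are $-\alpha\beta/s^2$, $-1+\beta/s$, and $-1+\alpha(\ell+\pi)/s^2$, and none is positive.

\begin{lemma}\label{l:std}
For every standard list, the following hold.
\begin{enumerate}
\item $\sigma(w)\geq\min\{2e,\ \Phi-F(R)-h\}$.
\item If there is no ballot $\mathsf Z'$, or if $\pi=0$, then $\sigma(w)\leq\Phi-F(R)$.
\item If there is no ballot $\mathsf Z'$, $\pi=4e$, and $0\leq\Phi\leq F(R)-h$, then $p$ is secure.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\plu(w)=\ell$, $\plu(p)=\pi$, $\plu(y)=\alpha$, $\plu(z)=\beta$, and $\plu(x)=\outd(x)$ for $x\in X$. Refer to the $\beta$ voters of kind $\mathsf Z$ or $\mathsf Z'$ as the $z$-voters.

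Consider the $w$-run. The $\mathsf Y$ voters always point to $w$. The voter for $(u,v)$ points to $v$ until it is exhausted, and then to $w$. Candidate $y$ is consumed by exactly the $\mathsf L$, $\mathsf P$, and $z$-voters, from time~0 on. So the $z$-voters spend exactly $q$ on $y$, and at most $\beta-q$ on $w$.

\emph{Part 1.} Let $\tau$ be the first time at which $y$ and $z$ are both exhausted, or $1$ if there is no such time before~1. Before $\tau$, the $\mathsf L$ and $\mathsf P$ voters point to $y$ or $z$, and only arc voters consume $X$. So before $\tau$ the arc voters spend
\[
\sum_{x\in X}\max\{0,\tau\ind(x)-\outd(x)\}\leq F(R)
\]
on $w$, and the $\mathsf P$ voters spend nothing on $w$. There are at most $6e$ voters of these two kinds. Thus
\[
\sigma(w)\geq\Phi-F(R)-6e(1-\tau),\qquad\text{and also}\qquad\sigma(w)\geq\Phi-6e.
\]
If $\Phi\geq8e$, the second bound suffices. If $\tau=1$, the first does. Otherwise, accounting for the weight of $y$ and $z$ gives $\alpha+\beta=(\ell+\pi)\tau+q$. Hence
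\[
1-\tau=\frac{\Phi+\pi}{\ell+\pi}\leq\frac{12e}N,
\]
and $6e(1-\tau)\leq72e^2/N\leq h$.

\emph{Part 2.} Under either hypothesis, the $z$-voters go directly from $y$ to $w$, so they spend exactly $\beta-q$ on $w$. The voters whose arcs enter $x$ spend at most $\outd(x)$ on $x$, and hence at least $\ind(x)-\outd(x)$ on $w$. So $a(w)\geq\alpha+\beta-q+F(R)$.

\emph{Part 3.} We show that every candidate other than $p$ is doomed. For $w$ this is part~2.

The $\mathsf L$ and $\mathsf P$ voters rank $y$ last. By Lemma~\ref{l:bounds} and $q\leq\beta$, we have $\sigma(y)\leq\alpha-\ell-\pi\leq-\Phi-\pi\leq-4e$.

In the $z$-run, $y$ is consumed by the same voters as in the $w$-run. So the $\mathsf L$ and $\mathsf P$ voters spend at most $\alpha-q$ on $y$, and the rest of their time on $z$. Hence $\sigma(z)\leq\beta-(\ell+\pi-\alpha+q)=-\Phi-\pi\leq-4e$.

Finally, let $x\in X$. Every voter who does not rank $x$ first ranks $p$ above $x$. Apply Lemma~\ref{l:bounds} to these voters with $B=C-\{p,x\}$. This gives $\sigma(x)\leq\plu(x)-\plu(p)\leq e-4e$.
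\end{proof}

From now on let $\theta=K-h$.

\begin{theorem}\label{t:avdv}
SPV is robustly resistant to constructive and destructive control by adding voters and by deleting voters.
\end{theorem}

\begin{proof}
Take
\[
\pi=4e,\qquad \alpha=3M+\pi+\theta,\qquad \beta=2M,\qquad \ell=4M+\pi+2\theta,
\]
with the $\beta$ ballots of kind $\mathsf Z$, together with all $2e$ arc ballots. There are at most $9M+17e\leq10M$ ballots. We have $\ell+\pi+\beta=2\alpha$, so $q=M$ and $\Phi=\theta$.

For adding voters, the arc voters are unregistered, all others are registered, and the limit is $2e$. For deleting voters, everyone is registered and the limit is $K$. In both problems $F=0$ before control, so $w$ is secure by Lemma~\ref{l:std}(1).

Suppose $G$ is good, with $\cut(A)\geq K$. Let $R$ consist of all arcs except $K$ of those leaving $A$. The chair can produce this electorate in either problem. Since $F(R)\geq K=\Phi+h$, Lemma~\ref{l:std}(3) shows that $p$ is secure.

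Suppose $G$ is bad. After adding any voters, $\Phi-F(R)\geq23h$ by~(\ref{e:F}), so $w$ is secure.

It remains to consider deletions. Suppose the chair deletes $i$ ballots $\mathsf L$, $j$ arc ballots, and possibly others, where $i+j\leq K$. The remaining list is standard. Delete the ballots $\mathsf L$ first. Since $\alpha\leq4M$, this raises $q$ by
\[
\frac{\alpha\beta}{2\alpha-i}-\frac{\alpha\beta}{2\alpha}\geq\frac{i\beta}{4\alpha}\geq\frac i8.
\]
The other deletions cannot lower $\Phi$. So afterward $\Phi\geq\theta-7i/8\geq K/8-h+7j/8$. By~(\ref{e:F}), $F(R)\leq j$ and $F(R)\leq K-24h$. Therefore
\[
\Phi-F(R)\geq\frac K8-h-\frac{F(R)}8\geq2h,
\]
and $w$ is secure by Lemma~\ref{l:std}(1).
\end{proof}

\begin{theorem}\label{t:pv}
SPV is robustly resistant to constructive and destructive control by partition of voters, in models TE and TP.
\end{theorem}

\begin{proof}
Let $V$ have $\pi=4e$, $\alpha=\beta=M$, and $\ell=2M+2\theta$, with the $\beta$ ballots of kind $\mathsf Z'$, together with all arc ballots. Then $n=4M+2\theta+6e\leq5M$. We first analyze the final round.

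\begin{claim}\label{c:final}
For every $G$ and every $S\subseteq C$, the following hold in $(S,V)$. If $w\in S$, then $w$ is secure. If $p\in S$ and $w,y\notin S$, then $p$ is secure.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:final}]
Suppose $w\in S$ and $p\notin S$. All $\mathsf L$ and $\mathsf P$ voters rank $w$ first, so Lemma~\ref{l:bounds} gives $\sigma(w)\geq(2M+4e)-(2M+2e)\geq h$.

Suppose $w,p\in S$. Let $c=y$ if $y\in S$, and let $c=p$ otherwise. Within $S$, the $\mathsf Y$ voters rank $c$ first and the $\mathsf Z'$ voters rank $c$ last. In the $w$-run, $c$ has positive weight at least until time $M/n\geq1/5$. So each $\mathsf Z'$ voter spends at most $4/5$ on $w$, and
\[
\sigma(w)\geq\ell-(n-\ell)+M/5\geq M/5-6e\geq h.
\]

If $p\in S$ and $w,y\notin S$, then all $\mathsf L$, $\mathsf P$, and $\mathsf Y$ voters rank $p$ first. These are at least $3M$ of at most $5M$ voters, so $\sigma(p)\geq M$.
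\end{proof}

Taking $S=C$ shows that $w$ wins without control.

Suppose $G$ is good, with $\cut(A)\geq K$. Let $V_1$ consist of all ballots $\mathsf Y$ and $\mathsf P$, half of the ballots $\mathsf L$, and the arcs entering $A$. Let $V_2$ be the rest. Both lists are standard and have $q=0$ and $\Phi=\theta$. Both have $F\geq K$, as witnessed by $A$ for $V_1$ and by $X-A$ for $V_2$.

By Lemma~\ref{l:std}(3), $p$ is secure in $(C,V_1)$. In $(C,V_2)$, $w$ is doomed by Lemma~\ref{l:std}(2). So is $y$, which has no first places there and is ranked last by $M+\theta$ voters $\mathsf L$. Under every perturbation, then, the final round contains $p$ and contains neither $w$ nor $y$. By Claim~\ref{c:final}, $p$ is its unique winner.

Suppose $G$ is bad, and consider any partition. We show that $w$ is secure in one of the two parts.

\emph{Case 1: Each part has at least $N$ ballots $\mathsf L$.} Both parts are standard. Since $q\geq0$, their values of $\Phi$ sum to at least $\ell-\alpha-\beta=2\theta$. So one part has $\Phi\geq K-h$, while its $F$ is at most $K-24h$. Lemma~\ref{l:std}(1) shows that $w$ is secure there.

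\emph{Case 2: Some part has fewer than $N$ ballots $\mathsf L$.} The other part has $\ell_1$ such ballots, where $2M-N<\ell_1\leq2M+2e$, and it is standard. By monotonicity, its $\Phi$ is at least the value obtained by giving it all ballots $\mathsf P$, $\mathsf Y$, and $\mathsf Z'$. Thus
\[
\Phi\geq\ell_1-2M+\frac{M^2}{\ell_1+4e+M}\geq-N+\frac M4=N.
\]
Since $F\leq e$ and $N\geq72e$, Lemma~\ref{l:std}(1) again shows that $w$ is secure.

So under every perturbation, $w$ is the unique winner of one part and reaches the final round in either model. By Claim~\ref{c:final}, $w$ is the unique winner of that round, whoever survives from the other part.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. Every final round in the analysis has a unique winner, so the theorem also holds when success is defined by being a winner rather than the unique winner. Multiplying the edges of $G$ adds voters but no candidates. Hence the theorem remains true when the number of voters must exceed any fixed power of the number of candidates.

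\begin{corollary}
For SPV and each of the twenty-two types, the following hold.
\begin{enumerate}
\item The control problem is NP-complete.
\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds, whenever a successful action exists, an action together with at most $\lceil\delta n\rceil$ ballot changes that jointly achieve the chair's goal.
\item Suppose each ballot of an instance is independently replaced, with probability $\delta/10$, by a uniformly random ranking. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm decides the resulting instance with probability at least $3/4$ for every starting instance.
\end{enumerate}
\end{corollary}

\begin{proof}
Since winners are computable in polynomial time, a proposed action and proposed ballot changes can be checked efficiently. This gives membership in NP for part~1. It also shows that an algorithm as in part~2 would solve the gap problem. In part~3, by Markov's inequality, the noise produces a perturbation with probability at least $9/10$. So the algorithm would solve the gap problem with probability at least $0.65$.
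\end{proof}

\subsection{Impossibility}

We now show that many other systems cannot have the property of Theorem~\ref{t:main}. Any system for which some ordinary control problem is in P fails at once, unless $\mathrm P=\mathrm{NP}$. The next theorem applies whether or not the ordinary problems are hard.

\begin{theorem}\label{t:easy}
Consider any Condorcet-consistent system, or instant-runoff voting. For every fixed $\delta>0$, the $\delta$-gap problems for destructive control by partition and run-off partition of candidates, in models TE and TP, are solvable in polynomial time.
\end{theorem}

\begin{proof}
Let $c$ be the distinguished candidate. We may assume that $c$ has a rival. It suffices to answer yes only when some action succeeds on some perturbation, and no only when no action succeeds on the given ballots. Note that at least one ballot may be changed.

For a Condorcet-consistent system, answer no exactly if $c$ is a Condorcet winner. In that case $c$ is the unique winner of every round it enters. Otherwise, after at most one ballot is changed, some $c'$ beats $c$ by a strict majority. Then $C_1=\{c,c'\}$ eliminates $c$.

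For instant runoff, first suppose $\plu(c)\leq\lceil\delta n\rceil$, and answer yes. Indeed, move $c$ to the bottom of all ballots that rank it first. Removing a candidate who has no first places transfers nothing, so $c$ is removed before any candidate who has some. Thus $C_1=C$ succeeds.

Now suppose $\plu(c)>\lceil\delta n\rceil$. Answer yes exactly if there is a set $S\ni c$ with $2\leq\card S<1/\delta$ in which $c$ has the fewest first places, possibly tied. There are polynomially many sets to check. If such an $S$ exists, move $c$ to the bottom of one ballot that ranks it first. Then $c$ has strictly the fewest first places in $S$, and $C_1=S$ succeeds.

Suppose no such $S$ exists. Candidate $c$ has more than $\delta n$ first places in every set containing it, so it cannot have the fewest in a set of size at least $1/\delta$ either. Hence $c$ is never removed in any round.
\end{proof}

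A second obstacle is the ability to recognize clear outcomes from a sample.

\begin{definition}
A system with a polynomial-time winner problem is \emph{pollable} if, for each $0<\delta\leq1$, there are a polynomial-time predicate $Q$ and an efficiently computable positive integer $s=s(m)\leq(\log(m+2))^{O(1)}$ with the following property. Let $(C,V)$ have $m$ candidates and $n\geq1$ ballots, let $c\in C$, and draw $v_1,\ldots,v_s$ independently and uniformly from $V$. Then $Q(C,c,v_1,\ldots,v_s)$ holds with probability
\begin{itemize}
\item at least $2/3$ if $c$ is the unique winner of every perturbation of $V$, and
\item at most $1/3$ if $c$ is the unique winner of no perturbation of $V$.
\end{itemize}
\end{definition}

For example, plurality and Borda are pollable. Scale their scores to run from $0$ to $1$. If $c$ uniquely wins every perturbation, then $c$ leads each rival by more than $\delta n$. Otherwise we could take the $\lceil\delta n\rceil$ ballots most favorable to $c$ against that rival, put the rival first and $c$ last on them, and erase the lead. By Hoeffding's inequality, $O(\delta^{-2}\log m)$ samples distinguish this case from one in which $c$ fails to lead.

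\begin{theorem}\label{t:poll}
For every pollable system and every fixed $\delta>0$, the $\delta$-gap problems for constructive and destructive control by adding voters and by deleting voters are solvable in deterministic quasipolynomial time.
\end{theorem}

The proof is in Appendix~\ref{a:defer}. Theorems~\ref{t:easy} and~\ref{t:poll} give the following.

\begin{corollary}
Unless NP has quasipolynomial-time algorithms, a system that is robustly resistant to all twenty-two types is neither Condorcet-consistent nor pollable, and is not instant-runoff voting.
\end{corollary}

\section{Conclusions}

Table~\ref{tab} collects our results. A natural, monotone election system resists every standard type of control, and the hardness survives arbitrary changes to a constant fraction of the ballots. Under standard assumptions, any system with this property must give up both Condorcet consistency and pollability.

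Two questions remain. How large can $\delta$ be, for SPV or for another natural system? And which types of control are hard for a natural system on a realistic distribution of elections?

\appendix
\section{Deferred Proof from Section~\ref{s:results}}
\label{a:defer}

The method, exhaustive sampling followed by linear programming and rounding, comes from Arora, Karger, and Karpinski~\cite{AKK}.

\begin{proof}[Proof of Theorem~\ref{t:poll}]
In each of the four problems, an action selects a set $U$ of the $n$ voters. The set is \emph{legal} if it contains a fixed set $V_0$ and its size lies in a given interval. Here $V_0$ is the set of registered voters for addition, and is empty for deletion.

Take $Q$ and $s$ from the definition of pollability, negating $Q$ in the destructive cases. For a distribution $\mu$ on the voters, let $f(\mu)$ be the probability that $Q$ holds on $s$ independent draws from $\mu$. It can be computed in time $n^{O(s)}$ times a polynomial. For nonempty $U$, write $f(U)$ for the value at the uniform distribution on $U$.

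If the empty set is legal, we evaluate that action directly and accept if it succeeds. Otherwise we may disregard it. Since $\lceil\delta\card U\rceil\leq\lceil\delta n\rceil$, a yes-instance then has a nonempty legal $U$ with $f(U)\geq2/3$. In a no-instance, every nonempty legal $U$ has $f(U)\leq1/3$.

A \emph{test} is a zero-one function on the voters obtained from $Q$ by fixing all but one of its ballot arguments to ballots of the instance. There are at most $T=sn^{s-1}$ tests. Call two distributions \emph{$\eta$-close} if their expectations differ by at most $\eta$ on every test. Switching the $s$ draws from one distribution to the other, one at a time, shows that their values of $f$ then differ by at most $s\eta$. Set
\[
\eta=\frac1{15s},\qquad r=\Bigl\lceil\frac{3\ln(4T+4)}{\eta^2}\Bigr\rceil.
\]

The algorithm accepts if either of the following searches succeeds.
\begin{description}
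\item[Step 1:] Look for a nonempty legal $U$ with $\card U<r$ and $f(U)\geq2/3$.
\item[Step 2:] Consider each legal size $u\geq r$ and each sequence of $r$ voters whose empirical distribution $\nu$ has $f(\nu)\geq3/5$. Use linear programming to look for $x\in[0,1]^n$ such that $x_i=1$ on $V_0$, $\sum_ix_i=u$, and $x/u$ is $\eta$-close to $\nu$.
\end{description}
Since $r=O(s^3\log(n+1))$, the running time is quasipolynomial.

Suppose a legal $U$ has $f(U)\geq2/3$. If $\card U<r$, Step~1 succeeds. Otherwise draw $r$ voters uniformly from $U$. By Hoeffding's inequality, their empirical distribution $\nu$ fails to be $\eta$-close to the uniform distribution on $U$ with probability at most $2T\exp(-2\eta^2r)<1$. So some $\nu$ is $\eta$-close, and it has $f(\nu)\geq2/3-1/15=3/5$. The indicator vector of $U$ then solves the linear program.

Conversely, if Step~1 succeeds, the input is not a no-instance. Suppose Step~2 finds $x$. Choose each voter $i$ independently with probability $x_i$. For each test $\varphi$, and for the constant function $\varphi=1$, the sum of $\varphi$ over the chosen voters has mean $\sum_ix_i\varphi(i)\leq u$. By Chernoff's bound, it deviates from its mean by more than $\eta u$ with probability at most $2\exp(-\eta^2u/3)$. Since $u\geq r$, some choice avoids all these deviations.

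Add or remove at most $\eta u$ voters outside $V_0$ to turn that choice into a legal set $U$ of size exactly $u$. The uniform distribution on $U$ is $2\eta$-close to $x/u$, and hence $3\eta$-close to $\nu$. So $f(U)\geq3/5-1/5>1/3$, and the input is not a no-instance.
\end{proof}

\end{document}
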